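\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A short proof for the vectorial Allen-Cahn equation]
{A short proof of convergence rates for the vectorial Allen-Cahn equation in the multiphase setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

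\begin{abstract}
Fischer and Marveggio showed that, for a class of $N$-well potentials and for well-prepared data, the vectorial Allen-Cahn equation approximates a calibrated strong solution of multiphase mean curvature flow with the rate $O(\eps^{1/2})$. We give a short and self-contained proof of their theorem.

We write the relative energy density as the square of a matrix plus a remainder that does not involve the gradient of the solution, and we differentiate it along the velocity field of the calibration. Every error term is then controlled by a single algebraic inequality. No approximate normal and no approximate mean curvature is needed, and several hypotheses on the calibration can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the Allen-Cahn system
\begin{equation}\label{eq:AC}
\partial_t u_\eps=\Delta u_\eps-\frac1{\eps^2}\partial_uW(u_\eps),
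\qquad u_\eps:\Rd\times[0,T]\to\R^{N-1},
\end{equation}
where the potential $W$ has $N\geq3$ wells. The limit is a partition of $\Rd$ into $N$ phases whose interfaces move by mean curvature and meet at triple junctions.

For the scalar equation with two wells, convergence to mean curvature flow is classical \cite{BK,Chen,DMS,ESS,Ilmanen}. For three or more wells, the limit was identified formally by Bronsard and Reitich \cite{BR}. Laux and Simon \cite{LS} and Steinke \cite{Steinke} proved convergence under the hypothesis that the energies converge. Recently, Laux and Takasao \cite{LT} obtained global convergence to a Brakke flow for a different, weakly coupled system. The result that we reprove is due to Fischer and Marveggio \cite{FM}. It requires no hypothesis on the energy at positive times and yields the rate $O(\eps^{1/2})$ while the limit remains a strong solution.

The proof in \cite{FM} is based on the relative energy
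\begin{equation}\label{eq:relen}
E[u_\eps|\xi]:=\int_\Rd\frac\eps2|\nabla u_\eps|^2+\frac1\eps W(u_\eps)+\sum_{i=1}^N\xi_i\cdot\nabla(\psi_i\circ u_\eps)\dx .
\end{equation}
Here the $\psi_i$ are approximate phase indicators, and the $\xi_i$ belong to a gradient flow calibration $(\xi,B)$, a notion due to Fischer, Hensel, Laux, and Simon \cite{FHLS}. The functional extends the one of Fischer, Laux, and Simon \cite{FLS} for the scalar equation, which in turn builds on \cite{JS,FH}. In \cite{FM}, its time derivative is expressed through approximate normals and an approximate mean curvature. This produces five groups of error terms, which are bounded by means of twelve coercivity estimates.

In the present work we avoid this decomposition. For a suitable matrix $G=G(x,t,u_\eps)$, the relative energy density equals
\[
\frac1{2\eps}|\eps\nabla u_\eps-G|^2+\frac1{2\eps}\big(2W(u_\eps)-|G|^2\big).
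\]
This completion of the square appears in \cite[Section~3]{FM}, as a step towards the coercivity estimates. Our main observation is that it can be kept in the evolution equation. If all time derivatives are taken along $B$, the two standard integrations by parts of \cite{FLS,FM} give an identity (Lemma~\ref{lem:evolution}) whose error terms are controlled by these two summands directly. The dissipation is the single term $\eps|\partial_tu_\eps+(B\cdot\nabla)u_\eps|^2$. Bounds on this quantity have been derived from relative energy inequalities in two-phase problems, see Liu \cite{Liu}. It controls the weighted bulk error of \cite{FLS,FHLS,FM} by an integration along trajectories.

A second, smaller ingredient is to switch off each phase away from the region that it occupies in the limit. This gives coercivity for every calibration, with no smallness condition on its constants.

\smallskip
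{\bf Notation.} We write $(\nabla v)_{kl}=\partial_lv_k$, so that $(B\cdot\nabla)v=\nabla v\,B$, and we set $\Dt:=\partial_t+B\cdot\nabla$. Matrices carry the Frobenius product ``$:$'' and its norm. Gradients in phase space are denoted by $\partial_u$, and $\dist(\cdot,\emptyset):=\infty$. Constants $c,C>0$ may depend on the data, but never on $\eps$ or $u_\eps$. Statements of \cite{FM} are numbered as in its first arXiv version.

\section{Main Results}

We use only the following part of the assumptions (A1)--(A4) of \cite{FM}.
\begin{itemize}
\item[(W1)] The potential $W\in C^{1,1}_{loc}(\R^{N-1})$ is nonnegative, and $U\subset\R^{N-1}$ is bounded, open, and convex.
\item[(W2)] There are $\psi_1,\dots,\psi_N\in C^1(\overline U;[0,1])$, a number $\delta>0$, and a partition of $\overline U$ into sets $\T_{i,j}=\T_{j,i}$, $i\neq j$, with the following property. Put $\psi_0:=1-\sum_{i=1}^N\psi_i$ and $\psi_{i,j}:=\psi_j-\psi_i$. On $\T_{i,j}$ we have $\psi_k=0$ for $k\in\{1,\dots,N\}\setminus\{i,j\}$, and
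\begin{equation}\label{eq:W2}
\big|\tfrac12\partial_u\psi_{i,j}\big|^2+(1+\delta)\big|\tfrac1{2\sqrt3}\partial_u\psi_0\big|^2+\delta\,|\partial_u\psi_{i,j}\cdot\partial_u\psi_0|\leq2W .
\end{equation}
\end{itemize}
The remaining assumptions in \cite{FM} serve to produce solutions and well-prepared data, and to identify $\psi_i=1$ with the $i$-th well.

A nonnegative $C^1$ function has zero gradient at its zeros in $U$. The closures of the sets $\T_{i,j}\cap U$ cover $\overline U$, and the properties in (W2) pass to these closures. We may therefore assume that the $\T_{i,j}$ are Borel sets and that $\partial_u\psi_k=0$ on $\T_{i,j}$ for $k\in\{1,\dots,N\}\setminus\{i,j\}$.

\begin{definition}\label{def:partition}
An \emph{evolving partition} consists of sets $\Omega_1(t),\dots,\Omega_N(t)$, $t\in[0,T]$, that cover $\Rd$, have disjoint interiors, and are the closures of their interiors. We require that the sets $\{(x,t):x\in\Omega_i(t)\}$ be closed. We also require that the union $I(t)$ of the interfaces $I_{i,j}(t):=\Omega_i(t)\cap\Omega_j(t)$, $i\ne j$, be bounded, with
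\begin{equation}\label{eq:tube}
\big|\{\dist(\cdot,I(t))<s\}\big|\leq Cs\qquad\text{for }0<s\leq1,\ t\in[0,T].
\end{equation}
We denote the indicator function of $\Omega_i(t)$ by $\bar\chi_i(\cdot,t)$ and set
\[
\rho_{i,j}(x,t):=\min\{\dist(x,I_{i,j}(t)),1\},\qquad
\omega_i(x,t):=\min\{\dist(x,\partial\Omega_i(t)),1\}.
\]
\end{definition}

Note that $\partial\Omega_i=\bigcup_{j\neq i}I_{i,j}$, and hence $\omega_i\leq\rho_{i,j}$. The strong solutions considered in \cite{FM}, namely planar networks and double bubbles in $\R^3$, are evolving partitions with $\Omega_i=\supp\bar\chi_i$. Indeed, their interfaces are finitely many compact regular curves or surfaces that deform smoothly in time.

\begin{definition}\label{def:calibration}
A \emph{calibration} of an evolving partition consists of compactly supported Lipschitz fields $\xi_1,\dots,\xi_N,B:\Rd\times[0,T]\to\Rd$ such that, for $i\neq j$ and $\xi_{i,j}:=\xi_i-\xi_j$,
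\begin{subequations}
\begin{align}
|\nabla\cdot\xi_{i,j}+B\cdot\xi_{i,j}|&\leq C\rho_{i,j}&&\text{a.\,e.},\label{eq:c1}\\
|\Dt\xi_{i,j}+(\nabla B)^{\mathsf T}\xi_{i,j}|&\leq C\rho_{i,j}&&\text{a.\,e.},\label{eq:c2}\\
|\xi_{i,j}\cdot\Dt\xi_{i,j}|&\leq C\rho_{i,j}^2&&\text{a.\,e.},\label{eq:c3}\\
|\xi_{i,j}|^2\leq1-c\rho_{i,j}^2,\qquad|\xi_i|^2&\leq\tfrac13&&\text{everywhere},\label{eq:c4}\\
|\xi_{i,j}|=1,\qquad|\xi_i|&=|\xi_j|&&\text{on }I_{i,j}.\label{eq:c5}
\end{align}
\end{subequations}
\end{definition}

\begin{remark}\label{rem:FM}
Every gradient flow calibration in the sense of \cite[Definition~6]{FM} satisfies these conditions.
\begin{itemize}
\item The conditions \eqref{eq:c2}--\eqref{eq:c4} and $|\xi_{i,j}|=1$ on $I_{i,j}$ are contained in that definition. So is \eqref{eq:c1}, with an extra factor $|\xi_{i,j}|$ on the left. This factor is harmless, since it is at least $\frac12$ near $I_{i,j}$.
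\item The definition requires $\sum_k\xi_k=0$, and $\xi_{i,j}\cdot\xi_k=0$ on $I_{i,j}$ for $k\notin\{i,j\}$. Hence $|\xi_i|^2-|\xi_j|^2=\xi_{i,j}\cdot(\xi_i+\xi_j)=0$ on $I_{i,j}$.
\item It requires $\xi_{i,j}$ to vanish far from $I_{i,j}$. Hence $\xi_i=\frac1N\sum_j\xi_{i,j}$ has compact support, and $B$ may be cut off outside the supports of the $\xi_i$.
\end{itemize}
\end{remark}

Our main result therefore contains \cite[Theorem~1]{FM}. It is stated in terms of \eqref{eq:relen} and the bulk error
\[
F(t):=\sum_{i=1}^N\int_\Rd\big|\psi_i(u_\eps(\cdot,t))-\bar\chi_i(\cdot,t)\big|\,\omega_i(\cdot,t)\dx .
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$, assume (W1) and (W2), and let $(\xi,B)$ be a calibration of an evolving partition. For $0<\eps\leq1$, let $u_\eps$ be a weak solution of \eqref{eq:AC} with values in $\overline U$ and with $\nabla u_\eps\in L^\infty(0,T;L^2(\Rd))$. Suppose that
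\[
E[u_\eps|\xi](0)\leq C_0\eps\qquad\text{and}\qquad F(0)\leq C_0\eps .
\]
Then, with a constant $C$ independent of $\eps$,
\begin{align*}
\sup_{t\in[0,T]}\big|E[u_\eps|\xi](t)\big|&\leq C\eps,\\
\sup_{t\in[0,T]}\max_{1\leq i\leq N}\|\psi_i(u_\eps(\cdot,t))-\bar\chi_i(\cdot,t)\|_{L^1(\Rd)}&\leq C\eps^{1/2}.
\end{align*}
\end{theorem}

As in \cite{FM}, the calibration is part of the hypotheses. Constructions of calibrations are the subject of \cite{FHLS,HL}, but our proof uses no result of \cite{FM,FHLS,HL}.

The argument in \cite{FM} also relies on two conditions on $\nabla B$, on a family of transported weights, on a relation between $\delta$ and the constants of the calibration, and on at most three of the $\xi_i$ being nonzero at any point. None of these is needed here.

\section{Strategy of the proof}

From now on we write $u=u_\eps$. Let $X_t$ be the flow of $B$, that is, $\partial_tX_t=B(X_t,t)$ and $X_0=\operatorname{id}$. The maps $X_t$ are bi-Lipschitz, uniformly in $t\in[0,T]$. We begin with an elementary lemma.

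\begin{lemma}\label{lem:flow}
We have $X_t(\Omega_i(0))=\Omega_i(t)$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:c3}--\eqref{eq:c5}, the function $h:=1-|\xi_{i,j}|^2\geq0$ vanishes exactly on $I_{i,j}$ and satisfies $|\Dt h|\leq Ch$. Thus $h(X_t(y),t)\leq e^{C|t-s|}h(X_s(y),s)$ for all $s,t$ and almost every $y$, and by continuity for every $y$. So a trajectory lies in $I_{i,j}$ either at all times or at none.

This proves the claim for trajectories that meet an interface. For any other trajectory, the sets $\{t:X_t(y)\in\Omega_i(t)\}$ are closed, disjoint, and cover $[0,T]$. One of them is therefore all of $[0,T]$.
\end{proof}

In particular, for $r\in(0,1]$ the cutoffs
\[
\eta_i(x,t):=\min\big\{1,\big(2-r^{-1}\dist(x,\Omega_i(t))\big)_+\big\}
\]
are Lipschitz in $(x,t)$. The radius $r$ will be fixed in Proposition~\ref{prop:coercivity}.

For small $\delta$, the hypotheses do not force the integrand of \eqref{eq:relen} to be nonnegative, because of phases that are absent near the point under consideration. We therefore replace $\sum_i\psi_i\xi_i$ by
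\begin{equation}\label{eq:Phi}
\sum_\nu\phi_\nu\zeta_\nu:=\sum_i\psi_i\,\eta_i\xi_i-\sum_{i\neq k}\mu_{i,k}\,\eta_i(1-\eta_k)\xi_i,
\qquad\mu_{i,k}:=\min\{\psi_i,\tfrac12\psi_k\}.
\end{equation}
Here $(\phi_\nu,\zeta_\nu)$ runs through the pairs $(\psi_i,\eta_i\xi_i)$ and $(\mu_{i,k},-\eta_i(1-\eta_k)\xi_i)$. Each $\phi_\nu$ is a function of $u$, and each $\zeta_\nu$ is a compactly supported Lipschitz field. For $u\in\T_{i,j}$, nothing is changed near $I_{i,j}$. Where $\eta_i=1$ and $\eta_j=0$, the sum \eqref{eq:Phi} reduces to $(\psi_i-\frac12\psi_j)_+\,\xi_i$.

On $\T_{i,k}$ we define $\partial_u\mu_{i,k}$ as $\partial_u\psi_i$ if $\psi_i<\frac12\psi_k$, and as $\frac12\partial_u\psi_k$ otherwise. Outside $\T_{i,k}$ we have $\mu_{i,k}=0$, and we set $\partial_u\mu_{i,k}:=0$. The weak derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence the chain rule holds for each $\phi_\nu\circ u$, in space and in time.

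We now introduce
\[
G:=-\sum_\nu\partial_u\phi_\nu(u)\otimes\zeta_\nu,\qquad Z:=\eps\nabla u-G,\qquad S:=2W(u)-|G|^2 .
\]
The modified relative energy is $\E(t):=\int_\Rd e\dx$, with the density
\begin{equation}\label{eq:e}
e:=\frac\eps2|\nabla u|^2+\frac1\eps W(u)+\sum_\nu\zeta_\nu\cdot\nabla(\phi_\nu\circ u)=\frac{|Z|^2+S}{2\eps}.
\end{equation}
Its evolution involves three residuals, one for each of \eqref{eq:c1}--\eqref{eq:c3}. With
\[
g:=-\sum_\nu(\nabla\cdot\zeta_\nu)\,\partial_u\phi_\nu(u),\qquad
G':=-\sum_\nu\partial_u\phi_\nu(u)\otimes\Dt\zeta_\nu,
\]
they are
\[
R_1:=g+GB,\qquad R_2:=G'+G\,\nabla B,\qquad R_3:=G:G'.
\]
None of them contains a derivative of $u$. The proof rests on the following identity and the following algebraic inequality.

\begin{lemma}\label{lem:evolution}
The function $\E$ is absolutely continuous, and for almost every $t$
\begin{equation}\label{eq:evolution}
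\begin{aligned}
\ddt\E+\int_\Rd\eps|\Dt u|^2\dx
&=\int_\Rd(R_1+ZB)\cdot\Dt u+e\,\nabla\cdot B\dx\\
&\quad-\frac1\eps\int_\Rd Z:(Z\,\nabla B)+Z:R_2+R_3\dx .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:coercivity}
There is an $r\in(0,1]$, depending only on $\delta$, $\xi$, and the partition, such that $S\geq0$ everywhere and
\begin{equation}\label{eq:coercivity}
|R_1|^2+|R_2|^2+|R_3|+\sum_{i=1}^N\omega_i^2|\partial_u\psi_i(u)|^2\leq CS\qquad\text{a.\,e.}
\end{equation}
\end{proposition}

Together they give a Gronwall inequality for $\E\geq0$.

\begin{theorem}[Relative energy inequality]\label{thm:gronwall}
For all $t\in[0,T]$ we have
\[
\E(t)+\int_0^t\int_\Rd\eps|\Dt u|^2\dx\ds\leq C\E(0).
\]
\end{theorem}

Finally, the bulk error is controlled by the same quantities, and it absorbs the modification \eqref{eq:Phi}.

\begin{proposition}\label{prop:bulk}
For all $t\in[0,T]$ we have
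\begin{align}
F(t)&\leq CF(0)+C\E(0),\label{eq:bulk}\\
\big|E[u|\xi](t)-\E(t)\big|&\leq CF(t).\label{eq:compare}
\end{align}
\end{proposition}

\section{The relative energy argument}

\subsection{Derivation of the Gronwall inequality}

\begin{proof}[Proof of Theorem~\ref{thm:gronwall}]
By Young's inequality, \eqref{eq:coercivity}, and \eqref{eq:e}, the right-hand side of \eqref{eq:evolution} is at most
\[
\int_\Rd\frac\eps2|\Dt u|^2+Ce+\frac C\eps\big(|Z|^2+|R_1|^2+|R_2|^2+|R_3|\big)\dx
\leq\int_\Rd\frac\eps2|\Dt u|^2\dx+C\E .
\]
We absorb the first term and apply Gronwall's lemma.
\end{proof}

\subsection{Time evolution of the relative energy}

\begin{proof}[Proof of Lemma~\ref{lem:evolution}]
\emph{Step 1: Regularity.} Let $e_0:=\frac\eps2|\nabla u|^2+\frac1\eps W(u)$. This is integrable at $t=0$, because $E[u|\xi](0)<\infty$ and $\xi$ is bounded with compact support. Since $\partial_uW$ is Lipschitz on $\overline U$, the gradient $\nabla u$ solves a heat equation with source and initial datum in $L^2$. Hence $\nabla u\in C([0,T];L^2)\cap L^2(0,T;H^1)$, and $\partial_tu$ is locally square integrable. Integrating
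\[
\partial_tW(u)=\eps^2(\Delta u-\partial_tu)\cdot\partial_tu\leq\tfrac{\eps^2}2\big(|\Delta u|^2-|\partial_tu|^2\big)
\]
in time and over large balls shows that $\partial_tu\in L^2(\Rd\times(0,T))$ and that $W(u(\cdot,t))\in L^1(\Rd)$. This justifies the computations below.

\emph{Step 2: The energy.} Testing \eqref{eq:AC} with $\eps\partial_tu$ and with $\eps\nabla u\,B$ gives
\begin{align*}
\ddt\int_\Rd e_0\dx&=-\int_\Rd\eps|\partial_tu|^2\dx,\\
\int_\Rd\eps\partial_tu\cdot(\nabla u\,B)\dx&=\int_\Rd e_0\nabla\cdot B-\eps\nabla u:(\nabla u\,\nabla B)\dx .
\end{align*}
Consequently,
\begin{equation}\label{eq:energy}
\ddt\int_\Rd e_0\dx=\int_\Rd-\eps\partial_tu\cdot\Dt u+e_0\nabla\cdot B-\eps\nabla u:(\nabla u\,\nabla B)\dx .
\end{equation}

\emph{Step 3: The calibration term.} Let $f$ be smooth, and let $\zeta$ be Lipschitz with compact support. We use $\ddt\int h\dx=\int\Dt h+h\nabla\cdot B\dx$ for $h=\zeta\cdot\nabla f$, the commutator $\Dt\nabla f=\nabla\Dt f-(\nabla B)^{\mathsf T}\nabla f$, and one integration by parts. This yields
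\[
\ddt\int_\Rd\zeta\cdot\nabla f\dx=\int_\Rd-(\nabla\cdot\zeta)\Dt f+\big(\Dt\zeta+(\nabla\cdot B)\zeta-\nabla B\,\zeta\big)\cdot\nabla f\dx .
\]
Since $\int\zeta\cdot\nabla f\dx=-\int f\,\nabla\cdot\zeta\dx$, the time-integrated form of this identity extends by density to all $f$ that are locally $H^1$ in space-time. We take $f=\phi_\nu\circ u$ and $\zeta=\zeta_\nu$ and sum over $\nu$:
\begin{equation}\label{eq:linear}
\begin{aligned}
-\ddt\int_\Rd G:\nabla u\dx
&=\int_\Rd g\cdot\Dt u-G':\nabla u\dx\\
&\quad+\int_\Rd G:(\nabla u\,\nabla B)-(G:\nabla u)\nabla\cdot B\dx .
\end{aligned}
\end{equation}

\emph{Step 4: Conclusion.} As $e=e_0-G:\nabla u$, the sum of \eqref{eq:energy} and \eqref{eq:linear} reads
\[
\ddt\E=\int_\Rd(g-\eps\partial_tu)\cdot\Dt u+e\,\nabla\cdot B-Z:(\nabla u\,\nabla B)-G':\nabla u\dx .
\]
Substituting $\eps\nabla u=G+Z$, we find
\begin{align*}
g-\eps\partial_tu&=R_1+ZB-\eps\Dt u,\\
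\eps\big(Z:(\nabla u\,\nabla B)+G':\nabla u\big)&=Z:(Z\,\nabla B)+Z:R_2+R_3 .
\end{align*}
This is \eqref{eq:evolution}.
\end{proof}

\subsection{Derivation of the coercivity inequality}

\begin{proof}[Proof of Proposition~\ref{prop:coercivity}]
\emph{Step 1: Choice of $r$.} Fix $i\neq j$ and put $m:=\xi_i+\xi_j$. On $I_{i,j}$, conditions \eqref{eq:c4} and \eqref{eq:c5} give $|m|^2=2|\xi_i|^2+2|\xi_j|^2-1\leq\frac13$ and $\xi_{i,j}\cdot m=0$. The set of all $(x,t)$ that violate
\begin{equation}\label{eq:near}
|m|^2<\tfrac13+\tfrac\delta6\qquad\text{and}\qquad|\xi_{i,j}\cdot m|<\delta
\end{equation}
is thus compact and disjoint from $\Omega_i\cap\Omega_j$. On this set, the continuous function $\max\{\dist(x,\Omega_i(t)),\dist(x,\Omega_j(t))\}$ is bounded away from zero. We can therefore choose $r$ so small that, for every pair $i\neq j$, \eqref{eq:near} holds wherever $\eta_i\eta_j>0$.

\emph{Step 2: A lower bound for $S$.} Consider a point at which $u\in\T_{i,j}$. Set
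\[
a:=\tfrac12\partial_u\psi_{i,j}(u),\qquad b:=\tfrac12\partial_u\psi_0(u),\qquad
Q:=\rho_{i,j}^2|a|^2+|b|^2+|a\cdot b| .
\]
Then $\partial_u\psi_i=-a-b$ and $\partial_u\psi_j=a-b$, and \eqref{eq:W2} becomes
\begin{equation}\label{eq:W2ab}
2W(u)\geq|a|^2+\tfrac{1+\delta}3|b|^2+4\delta|a\cdot b| .
\end{equation}
We claim that $S\geq cQ$. Among the $\phi_\nu$, only $\psi_i$, $\psi_j$, $\mu_{i,j}$, and $\mu_{j,i}$ can have a nonzero gradient at $u$. Hence $G$ is the convex combination
\[
G=\eta_i\eta_j\,G_0+\eta_i(1-\eta_j)\,G_++(1-\eta_i)\eta_j\,G_-+(1-\eta_i)(1-\eta_j)\,0
\]
of the zero matrix and
\begin{align*}
G_0&:=-\partial_u\psi_i\otimes\xi_i-\partial_u\psi_j\otimes\xi_j=a\otimes\xi_{i,j}+b\otimes m,\\
G_+&:=(\partial_u\mu_{i,j}-\partial_u\psi_i)\otimes\xi_i\in\big\{0,\ \tfrac12(3a+b)\otimes\xi_i\big\},\\
G_-&:=(\partial_u\mu_{j,i}-\partial_u\psi_j)\otimes\xi_j\in\big\{0,\ -\tfrac12(3a-b)\otimes\xi_j\big\}.
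\end{align*}
By convexity of $|\cdot|^2$, it suffices to prove $2W-|A|^2\geq cQ$ for each of these matrices $A$ that has a positive weight.

For $A=0$, this follows from \eqref{eq:W2ab}. If $\eta_i\eta_j>0$, then \eqref{eq:W2ab}, \eqref{eq:c4}, and \eqref{eq:near} give
\begin{align*}
2W-|G_0|^2&=2W-|a|^2|\xi_{i,j}|^2-|b|^2|m|^2-2(a\cdot b)(\xi_{i,j}\cdot m)\\
&\geq c\rho_{i,j}^2|a|^2+\tfrac\delta6|b|^2+2\delta|a\cdot b|\geq cQ .
\end{align*}
Finally, \eqref{eq:W2ab} and $|\xi_i|^2,|\xi_j|^2\leq\frac13$ give
\[
2W-|G_\pm|^2\geq2W-\tfrac1{12}|3a\pm b|^2\geq\tfrac14|a\mp b|^2+\tfrac\delta3|b|^2\geq c\big(|a|^2+|b|^2\big)\geq cQ .
\]
This proves the claim.

\emph{Step 3: The residuals.} It remains to bound the left-hand side of \eqref{eq:coercivity} by $CQ$. For the last term, this follows from $\omega_i,\omega_j\leq\rho_{i,j}$ and $\partial_u\psi_k=0$ for $k\notin\{i,j\}$.

If $\rho_{i,j}\geq r$, then $Q\geq r^2(|a|^2+|b|^2)$. The bound for the residuals is then immediate, since $|\partial_u\phi_\nu|\leq|a|+|b|$ for all $\nu$.

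If $\rho_{i,j}<r$, then $\eta_i=\eta_j=1$ in a neighborhood of $(x,t)$. In this case
\begin{align*}
R_1&=(\nabla\cdot\xi_{i,j}+B\cdot\xi_{i,j})\,a+O(|b|),\\
R_2&=a\otimes\big(\Dt\xi_{i,j}+(\nabla B)^{\mathsf T}\xi_{i,j}\big)+O(|b|),\\
R_3&=|a|^2\,\xi_{i,j}\cdot\Dt\xi_{i,j}+O\big(|a\cdot b|+|b|^2\big),
\end{align*}
and \eqref{eq:c1}--\eqref{eq:c3} yield $|R_1|^2+|R_2|^2+|R_3|\leq CQ$.
\end{proof}

\subsection{Convergence of the phase indicator functions}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
By Lemma~\ref{lem:flow}, $\bar\chi_i$ is constant along trajectories. For almost every $y$ we therefore have
\[
|\psi_i(u)-\bar\chi_i|(X_t(y),t)\leq|\psi_i(u)-\bar\chi_i|(y,0)+\int_0^t|\partial_u\psi_i(u)\cdot\Dt u|(X_s(y),s)\ds .
\]
The flow is bi-Lipschitz and maps $\partial\Omega_i(0)$ onto $\partial\Omega_i(s)$. Hence $\omega_i(X_s(y),s)$ is comparable to $\omega_i(y,0)$, and the Jacobian of $X_s$ is comparable to $1$, uniformly in $s$. We multiply the last inequality by $\omega_i(y,0)$, integrate in $y$, and sum over $i$. By \eqref{eq:coercivity}, Young's inequality, and $S\leq2\eps e$, this gives
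\begin{align*}
F(t)&\leq CF(0)+C\int_0^t\int_\Rd\sqrt S\,|\Dt u|\dx\ds\\
&\leq CF(0)+C\int_0^t\int_\Rd e+\eps|\Dt u|^2\dx\ds .
\end{align*}
Now \eqref{eq:bulk} follows from Theorem~\ref{thm:gronwall}.

By \eqref{eq:Phi}, the difference $E[u|\xi]-\E$ is a finite sum of terms
\[
\int_\Rd(1-\eta_k)\,v\cdot\nabla f\dx,\qquad
(v,f)=(\xi_k,\psi_k\circ u)\quad\text{or}\quad(v,f)=(\eta_i\xi_i,\mu_{i,k}\circ u).
\]
In both cases $0\leq f\leq\psi_k(u)$. On the support of $1-\eta_k$ we have $\bar\chi_k=0$ and $\omega_k\geq r$. An integration by parts thus bounds each term in absolute value by $C\int_{\supp(1-\eta_k)}\psi_k(u)\dx\leq Cr^{-1}F$. This is \eqref{eq:compare}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses and \eqref{eq:compare} give $\E(0)\leq C\eps$. Theorem~\ref{thm:gronwall} and \eqref{eq:bulk} then yield $0\leq\E(t)\leq C\eps$ and $F(t)\leq C\eps$ for all $t\in[0,T]$. Using \eqref{eq:compare} again, we obtain $|E[u|\xi](t)|\leq C\eps$.

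Finally, $|\psi_i(u)-\bar\chi_i|\leq1$, so \eqref{eq:tube} with $s=\eps^{1/2}$ gives
\[
\|\psi_i(u(\cdot,t))-\bar\chi_i(\cdot,t)\|_{L^1(\Rd)}\leq\big|\{\omega_i(\cdot,t)<s\}\big|+s^{-1}F(t)\leq C\eps^{1/2}.\qedhere
\]
\end{proof}

\end{document}
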